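\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title[Kinetic Brownian motion and resonances]{Kinetic Brownian motion and Pollicott--Ruelle resonances: a short proof of convergence}
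\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drouot proved that, on a closed negatively curved manifold, the eigenvalues of the generator of kinetic Brownian motion tend to the Pollicott--Ruelle resonances as the noise vanishes. We give a short proof, which includes multiplicities and smooth dependence on the noise. It rests on two energy estimates and a commutator inequality in which the noise does not appear. Maximal hypoellipticity, semiclassical analysis and propagation of singularities are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mm$ be a closed smooth Riemannian manifold of dimension $d\geq 2$ whose sectional curvatures are negative, and let $H_1$ be the geodesic vector field on the cosphere bundle $S^*\Mm$. The resolvent of $P_0=\frac1i H_1$, as a map from smooth functions to distributions, continues meromorphically from the upper half-plane to $\C$. Its poles form the set $\Res(P_0)$ of Pollicott--Ruelle resonances.

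Adding noise to the direction of motion turns the geodesic flow into the kinetic Brownian motion -- see Franchi--Le Jan \cite{FL}, Angst--Bailleul--Tardif \cite{ABT} and Li \cite{Li}. This process is governed by
\[
P_\epsi=\frac1i(H_1+\epsi\Delta_\Ss),
\]
where $\Delta_\Ss\geq 0$ is the Laplacian in the fibers of $S^*\Mm$. For $\epsi>0$ the $L^2$-spectrum $\Sigma(P_\epsi)$ is discrete. Our purpose is to give a short proof of the following result.

\begin{theorem}[Drouot \cite{Dr}]\label{thm:1}
A complex number is an accumulation point of $\Sigma(P_\epsi)$ as $\epsi\to0^+$ if and only if it belongs to $\Res(P_0)$.
\end{theorem}

We also recover the refinements obtained in \cite{Dr}. Multiplicities are preserved, and the spectral projections are smooth up to $\epsi=0$. So is the eigenvalue issued from a simple resonance, and its first variation is explicit. These statements form Theorem \ref{thm:2} in \S\ref{sec:5.2}.

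\subsection*{Earlier work and outline of proof}
Dyatlov--Zworski \cite{DZ15} proved the analog of Theorem \ref{thm:1} with an elliptic Laplacian in place of $\Delta_\Ss$. Drouot's extension has three stages. The first is a maximal hypoelliptic estimate with explicit powers of $\epsi$, proved by lifting to the frame bundle, decomposing dyadically and microlocalizing a second time. The second transfers this estimate to anisotropic Sobolev spaces. The third cuts off $\Delta_\Ss$ at frequency $\epsi^{-1}$, introduces another semiclassical parameter, and applies propagation and radial point estimates. Smith \cite{Sm} later constructed a parametrix that gives another route to the first stage. We know of no earlier proof that avoids this scheme.

We replace the three stages by one estimate, Proposition \ref{prop:main}. Following Faure--Sj\"ostrand \cite{FS}, we conjugate by a weight of variable order, which adds a damping term to $H_1$. The conjugation changes each vector field by an operator of logarithmic order. In an energy estimate for a function $v$, the diffusion therefore creates an error of size at most $C\epsi\|v\|_{H^{1/8}}^2$. On the other hand, the equation controls $v$ and $\sqrt\epsi\,\nabla_\Ss v$ in $L^2$, and $H_1v$ in $H^{-1/2}$. After one commutator, it also controls $\epsi\|v\|_{H^{1/4}}^2$. \emph{The error and the gain carry the same power of $\epsi$}, so interpolation absorbs the error, uniformly for $0\leq\epsi\leq1$. Any positive gain of regularity would do, which is why no sharp estimate is required.

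The tools combined here are known. The weights come from Faure--Roy--Sj\"ostrand \cite{FRS} and \cite{FS}. We build the escape function from a quadratic form, a device that Lewowicz \cite{Le} used in hyperbolic dynamics. The commutator argument is Kohn's \cite{Ko}. Ren--Tao \cite{RT} applied it to kinetic Brownian motion, with the same exponents, in the opposite limit $\epsi\to\infty$. H\"ormander inequalities that are uniform in a small noise appear in Bedrossian--Liss \cite{BL}. The passage from the uniform estimate to multiplicities adapts the two-norm argument of Keller--Liverani \cite{KL}. Smoothness in $\epsi$ comes from iterating the resolvent identity on a scale of spaces, as in Gou\"ezel--Liverani \cite{GL} and in \cite{DZ15,Dr}.

We take for granted the Anosov property, Fredholm theory, the standard pseudodifferential calculus with the sharp G\aa rding inequality, and H\"ormander's theorem. The last is used only qualitatively, at fixed $\epsi$. No result of \cite{Dr} or \cite{DZ15} is used, and the continuation of the resolvent of $P_0$ is reproved along the way.

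\section{Preliminaries}

All function spaces are over $S^*\Mm$. The norm $\|\cdot\|$, the product $\lr{\cdot,\cdot}$ and formal adjoints refer to the Liouville measure $\mu$. In particular $H_1^*=-H_1$.

\subsection{The operator $P_\epsi$}\label{sec:2.1}
Take a finite partition of unity $\sum_k\psi_k^2=1$ such that the vertical bundle has an orthonormal frame near each $\operatorname{supp}\psi_k$. Multiplying these frames by $\psi_k$ gives vertical vector fields $X_1,\dots,X_n$ that span the vertical bundle and satisfy $\sum_j|X_jv|^2=|\nabla_\Ss v|^2$, where $\nabla_\Ss$ is the gradient in the fibers. Since $\mu$ disintegrates into the round measures of the fibers,
\begin{equation}\label{eq:squares}
\Delta_\Ss=\sum_{j=1}^nX_j^*X_j,\qquad X_j^*=-X_j-\operatorname{div}X_j.
\end{equation}
Moreover,
\begin{equation}\label{eq:span}
H_1,\ \ X_j,\ \ [X_j,H_1]\quad(1\leq j\leq n)\quad\text{span } TS^*\Mm.
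\end{equation}
To see this, identify $S^*\Mm$ with the unit tangent bundle, with points $(z,w)$, and view $X_j(z,w)$ as a vector in $w^\perp\subset T_z\Mm$. If $g$ depends only on $z$, then $X_jg=0$, $H_1g=dg(w)$ and $[X_j,H_1]g=dg(X_j(z,w))$. Thus $H_1$ and the brackets project onto a spanning set of $T_z\Mm$, which proves \eqref{eq:span}.

H\"ormander's theorem \cite[Theorem 1.1 and \S3]{Ho67} concerns operators $L=\sum_{j\geq1}Y_j^2+Y_0+c$, where $c$ is a smooth function and the smooth real vector fields $Y_j$, $j\geq0$, span the tangent bundle together with their iterated brackets. On a closed manifold it gives $\delta>0$ such that $u\in\DD'$ and $Lu\in H^r$ imply $u\in H^{r+\delta}$. By \eqref{eq:squares} and \eqref{eq:span}, it applies to constant multiples of $P_\epsi-\lambda$ and of its formal adjoint, for each $\epsi>0$ and $\lambda\in\C$.

Give $P_\epsi$ the domain $\{u\in L^2:P_\epsi u\in L^2\}$. For smooth $u$ we have $\Re\lr{i(P_\epsi-i)u,u}\geq\|u\|^2$. Hence $\|u\|\leq\|(P_\epsi-i)u\|$, and likewise for the formal adjoint. By hypoellipticity both operators are injective on $\DD'$. It follows that $(P_\epsi-i)C^\infty$ is dense in $L^2$, and then that $P_\epsi-i$ is bijective from its domain to $L^2$. Its inverse maps into $H^\delta$, so it is compact. In summary, for $\epsi>0$:
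\begin{itemize}
\item $\Sigma(P_\epsi)$ consists of isolated eigenvalues of finite algebraic multiplicity, and the generalized eigenfunctions are smooth;
\item for $\lambda\notin\Sigma(P_\epsi)$, the resolvent $R_\epsi(\lambda)=(P_\epsi-\lambda)^{-1}$ preserves $C^\infty$.
\end{itemize}

\subsection{Hyperbolic dynamics and resonances}\label{sec:2.2}
Fix a Riemannian metric on $S^*\Mm$. Let $\varphi_t$ be the geodesic flow and let $p(x,\xi)=\xi(H_1(x))$, a function on $T^*S^*\Mm$. Its Hamiltonian vector field $H_p$ generates the lifted flow $\Phi_t(x,\xi)=(\varphi_t(x),{}^Td\varphi_t(x)^{-1}\xi)$. We write $|\Phi_t\xi|$ for the length of the second component. The curvature assumption is used only through the Anosov property, in its dual form: there are an invariant splitting $p^{-1}(0)=E_s^*\oplus E_u^*$ and constants $C,\nu>0$ such that for $t\geq0$,
\begin{equation}\label{eq:anosov}
|\Phi_t\xi|\leq Ce^{-\nu t}|\xi|\ \text{ on }E_s^*,\qquad|\Phi_{-t}\xi|\leq Ce^{-\nu t}|\xi|\ \text{ on }E_u^*.
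\end{equation}

For $\Im\lambda>0$, the $L^2$-resolvent of $P_0$ is
\begin{equation}\label{eq:R0}
R_0(\lambda)f=i\int_0^\infty e^{i\lambda t}f\circ\varphi_{-t}\,dt.
\end{equation}
We keep the notation $R_0(\lambda):C^\infty\to\DD'$ for its meromorphic continuation, see Lemma \ref{lem:P0}. The resonances are its poles. The multiplicity of a resonance is the rank of the residue.

\subsection{Pseudodifferential operators}\label{sec:2.3}
We use the symbols $S^k=S^k_{1,0}$ and the operators $\Psi^k$ of \cite[\S18.1]{Ho85}, with no small parameter. Set $S^{k+}=\bigcap_{\eta>0}S^{k+\eta}$, and define $\Psi^{k+}$ in the same way. Let $\Lambda=(\Id+\Delta)^{1/2}$, where $\Delta\geq0$ is the Laplacian of $S^*\Mm$, and write $\|v\|_r=\|\Lambda^rv\|$ for the norm of $H^r$. We need the following facts.
\begin{itemize}
\item If $B$ has principal symbol $b$, then $[H_1,B]$ has principal symbol $H_pb$.
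\item If $Q\in\Psi^{1/2}$ has a principal symbol that is nonnegative for large $|\xi|$, then the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Ho85} gives
\begin{equation}\label{eq:garding}
\Re\lr{Qv,v}\geq-C\|v\|_{-1/4}^2,\qquad v\in C^\infty.
\end{equation}
\item If $r_1<r_2<r_3$ and $\eta>0$, then
\begin{equation}\label{eq:interp}
\|v\|_{r_2}^2\leq\eta\|v\|_{r_3}^2+C_\eta\|v\|_{r_1}^2.
\end{equation}
\item There are smoothing operators $J_\tau$, $0<\tau\leq1$, forming a bounded subset of $\Psi^0$, such that $J_\tau v\to v$ in $C^\infty$ as $\tau\to0$ for every smooth $v$ (Friedrichs mollifiers).
\end{itemize}

\section{A subelliptic inequality}

This is our only quantitative use of the bracket condition. The inequality involves neither $\epsi$ nor an equation for $v$.

\begin{lem}\label{lem:sub}
There is $C>0$ such that for all $v\in C^\infty$,
\[
\|v\|_{1/4}\leq C\big(\|v\|+\|\nabla_\Ss v\|+\|H_1v\|_{-1/2}\big).
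\]
\end{lem}

\begin{proof}
Let $\NN$ be the sum in parentheses. Put $Y=[X_j,H_1]$ and $T=\Lambda^{-3/2}Y\in\Psi^{-1/2}$. Integration by parts gives
\[
\|Yv\|_{-3/4}^2=\lr{Yv,Tv}=\lr{H_1v,X_j^*Tv}+\lr{X_jv,H_1Tv}.
\]
Modulo $\Psi^{-1/2}$ we have $X_j^*T=-TX_j$ and $H_1T=TH_1$. Hence $\|X_j^*Tv\|_{1/2}+\|H_1Tv\|\leq C\NN$, and so $\|Yv\|_{-3/4}\leq C\NN$. By \eqref{eq:span}, every smooth vector field $Z$ then satisfies $\|Zv\|_{-3/4}\leq C_Z\NN$. Since also $\|v\|\leq\NN$, the lemma follows.
\end{proof}

\section{Estimates in anisotropic Sobolev spaces}

\subsection{Anisotropic Sobolev spaces}
The two lemmas of this subsection concern only the unperturbed flow. They are versions of results in \cite{FRS,FS}, and we prove them in the form we need.

\begin{lem}\label{lem:escape}
There are $\kappa>0$ and a real symbol $G\in S^{0+}$, with $|G|\leq C\log(2+|\xi|)$, such that $H_pG\geq1$ for all large $\xi$ in the cone $\Gamma=\{|p|\leq\kappa|\xi|\}$.
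\end{lem}

\begin{proof}
For $t_0>0$, consider the smooth positive definite quadratic form
\[
q(x,\xi)=\int_{-t_0}^{t_0}(t_0-|t|)\,|\Phi_t\xi|^2\,dt.
\]
Two integrations by parts give $H_p^2q=|\Phi_{t_0}\xi|^2+|\Phi_{-t_0}\xi|^2-2|\xi|^2$. Let $\xi=\xi_s+\xi_u\in p^{-1}(0)$. If $|\xi_u|\geq|\xi_s|$ and $t_0$ is large, then \eqref{eq:anosov} shows that
\[
|\Phi_{t_0}\xi|\geq(C^{-1}e^{\nu t_0}-Ce^{-\nu t_0})|\xi_u|\geq2|\xi|.
\]
If $|\xi_s|\geq|\xi_u|$, the same bound holds for $|\Phi_{-t_0}\xi|$. Thus $H_p^2q\geq2|\xi|^2$ on $p^{-1}(0)$. By homogeneity and compactness, there are $c,\kappa>0$ with $H_p^2q\geq2c^2q$ on $\Gamma$.

The function $\theta=H_p\log q$ is homogeneous of degree $0$, and on $\Gamma\setminus0$ it satisfies $H_p\theta=H_p^2q/q-\theta^2\geq2c^2-\theta^2$. Choose an odd $\chi\in C^\infty(\R)$ with $\chi'>0$ on $(-c,c)$ and $\chi'=0$ elsewhere. On $\Gamma\cap\{\log q\geq1\}$,
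\[
H_p\big(\chi(\theta)\log q\big)=\theta\chi(\theta)+\chi'(\theta)(H_p\theta)\log q\geq\theta\chi(\theta)+c^2\chi'(\theta).
\]
The right-hand side has a positive lower bound. We take for $G$ a large multiple of $\chi(\theta)\log q$, cut off near $\xi=0$.
\end{proof}

\begin{lem}\label{lem:weight}
For each $s>0$ there is an operator $A$, bijective on $C^\infty$ and on $\DD'$, with $A^{\pm1}\in\Psi^N$ for some $N$, such that the operators $A_r=\Lambda^rA$, $r\in\R$, have the following properties.
\begin{enumerate}
\item[$(i)$] If $B\in\Psi^k$, then $A_rBA_r^{-1}-B\in\Psi^{(k-1)+}$, with uniform bounds when $B$ ranges over a bounded set.
\item[$(ii)$] The operator $A_rH_1A_r^{-1}-H_1$ has symbol $sH_pG-rH_p\log\lr{\xi}$ modulo $S^{-1+}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=e^{-sG}$. Then
\begin{equation}\label{eq:da}
\p_x^\alpha\p_\xi^\beta(a^{\pm1})\in a^{\pm1}S^{-|\beta|+}.
\end{equation}
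As $G$ grows at most logarithmically, $a^{\pm1}\in S^N$ for some $N$. The usual expansions for products, adjoints and changes of coordinates therefore apply. By \eqref{eq:da}, each of their terms retains the factors $a^{\pm1}$. Remainders of high order are harmless, because $S^{-M}\subset a^{\pm1}S^{N-M}$.

Let $A_\pm$ be formally selfadjoint quantizations of $a^{\pm1}$. Their full symbols in any chart lie in $a^{\pm1}(1+S^{-1+})$. The factors $a$ and $a^{-1}$ cancel in a product, so $A_+A_-$ and $A_-A_+$ lie in $\Id+\Psi^{-1+}$. Hence $A_+$ has a two-sided parametrix in $A_-(\Id+\Psi^{-1+})$. Its kernel in $\DD'$ is thus a finite-dimensional space of smooth functions, and $A_+C^\infty$ is the orthogonal complement of this kernel in $C^\infty$. Let $A$ be the sum of $A_+$ and the orthogonal projection onto the kernel. Then $A$ is bijective on $C^\infty$, and on $\DD'$ by duality. Its inverse differs from the parametrix by a smoothing operator, so $A^{\pm1}$ have full symbols in $a^{\pm1}(1+S^{-1+})$.

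For $B\in\Psi^k$, the full symbol of $[A,B]$ lies in $aS^{(k-1)+}$. That of $[A,H_1]$ equals $-H_pa=a\,sH_pG$ modulo $aS^{-1+}$. Since $ABA^{-1}-B=[A,B]A^{-1}$, this proves both claims for $r=0$. A further conjugation by $\Lambda^r$ gives the general case.
\end{proof}

We define
\[
\HH^r=A^{-1}H^r,\qquad\|u\|_{\HH^r}=\|A_ru\|.
\]
This Hilbert space contains $C^\infty$ densely, and $H^N\subset\HH^r\subset H^{-N}$ for some $N$ depending on $r$ and $s$. The inclusion $\HH^r\subset\HH^{r-2}$ is compact. By Lemma \ref{lem:weight}$(i)$, bounded subsets of $\Psi^k$ are uniformly bounded from $\HH^r$ to $\HH^{r-k}$.

\subsection{The uniform estimate}
Given $\gamma>0$ and $r_0\geq2$, we use from now on the spaces $\HH^r$ associated with
\begin{equation}\label{eq:s}
s=\gamma+1+r_0\sup|H_p\log\lr{\xi}|,
\end{equation}
and we set $\Omega=\{\lambda\in\C:\Im\lambda>-\gamma\}$.

\begin{proposition}\label{prop:main}
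Let $|r|\leq r_0$ and let $K\subset\Omega$ be compact. There is $C>0$ such that for all $\epsi\in[0,1]$, $\lambda\in K$ and $u\in C^\infty$,
\begin{equation}\label{eq:main}
\|u\|_{\HH^r}\leq C\|(P_\epsi-\lambda)u\|_{\HH^r}+C\|u\|_{\HH^{r-2}}.
\end{equation}
\end{proposition}

\begin{proof}
Constants below do not depend on $\epsi$, $\lambda$ or $u$. Put $v=A_ru$ and $f=iA_r(P_\epsi-\lambda)u$. By \eqref{eq:squares} and Lemma \ref{lem:weight},
\begin{equation}\label{eq:conj}
f=H_1v+(B-i\lambda)v+\epsi Lv,\qquad L=\sum_{j=1}^n(X_j+B_j')^*(X_j+B_j).
\end{equation}
Here $B,B_j,B_j'\in\Psi^{0+}$ are independent of $\epsi$ and $\lambda$, and $B$ has symbol $b=sH_pG-rH_p\log\lr{\xi}$ modulo $S^{-1+}$.

We will pair \eqref{eq:conj} with $v$ and with $Tv$, where $T=\Lambda^{-1}H_1\in\Psi^0$. The operators $B_j$ and $B_j'$ map $H^{1/8}$ to $L^2$, and $[X_j,T]\in\Psi^0$. The Cauchy--Schwarz inequality therefore gives
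\begin{equation}\label{eq:L}
\begin{aligned}
\Re\lr{Lv,v}&\geq\tfrac12\|\nabla_\Ss v\|^2-C\|v\|_{1/8}^2,\\
|\lr{Lv,Tv}|&\leq C\|\nabla_\Ss v\|^2+C\|v\|_{1/8}^2.
\end{aligned}
\end{equation}
We collect the source term and the errors in
\[
\EE=\|f\|^2+\|v\|_{-1/4}^2+\|H_1v\|_{-3/4}^2+\epsi\|v\|_{1/8}^2.
\]

\textbf{Step 1: pairing with $v$.} The operator $B-\gamma-1+H_1^*\Lambda^{-3/2}H_1\in\Psi^{1/2}$ has principal symbol
\[
b-\gamma-1+p^2\lr{\xi}^{-3/2}.
\]
This is nonnegative for large $|\xi|$. Indeed, inside $\Gamma$ we have $b\geq\gamma+1$ by Lemma \ref{lem:escape} and \eqref{eq:s}. Outside $\Gamma$, the last term grows like $|\xi|^{1/2}$ and dominates the others. As $\Re(-i\lambda)>-\gamma$, we deduce from \eqref{eq:garding} that
\[
\Re\lr{(B-i\lambda)v,v}\geq\|v\|^2-\|H_1v\|_{-3/4}^2-C\|v\|_{-1/4}^2.
\]
Now pair \eqref{eq:conj} with $v$ and take real parts. Using $\Re\lr{H_1v,v}=0$, the bound $2|\lr{f,v}|\leq\|f\|^2+\|v\|^2$ and \eqref{eq:L}, we get
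\begin{equation}\label{eq:step1}
\|v\|^2+\epsi\|\nabla_\Ss v\|^2\leq C\EE.
\end{equation}

\textbf{Step 2: pairing with $Tv$.} We have $\lr{H_1v,Tv}=\|H_1v\|_{-1/2}^2=\|Tv\|_{1/2}^2$, and $B-i\lambda$ is bounded from $H^{-1/4}$ to $H^{-1/2}$. Hence \eqref{eq:conj} gives
\[
\|H_1v\|_{-1/2}^2\leq C\big(\|f\|+\|v\|_{-1/4}\big)\|H_1v\|_{-1/2}+\epsi|\lr{Lv,Tv}|.
\]
The last term is at most $C\EE$, by \eqref{eq:L} and \eqref{eq:step1}. Therefore
\begin{equation}\label{eq:step2}
\|H_1v\|_{-1/2}^2\leq C\EE.
\end{equation}

\textbf{Step 3: absorbing the errors.} Since $\epsi\leq1$, Lemma \ref{lem:sub} together with \eqref{eq:step1} and \eqref{eq:step2} gives $\epsi\|v\|_{1/4}^2\leq C\EE$. Altogether,
\begin{multline*}
\|v\|^2+\|H_1v\|_{-1/2}^2+\epsi\|v\|_{1/4}^2\\
\leq C\|f\|^2+C\big(\|v\|_{-1/4}^2+\|H_1v\|_{-3/4}^2+\epsi\|v\|_{1/8}^2\big).
\end{multline*}
Each term in parentheses has a strictly lower Sobolev index than the matching term on the left, and the same power of $\epsi$. By \eqref{eq:interp} we can absorb all three, at the cost of a multiple of
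\[
\|v\|_{-2}^2+\|H_1v\|_{-3}^2+\epsi\|v\|_{-2}^2\leq C\|v\|_{-2}^2.
\]
Thus $\|v\|\leq C\|f\|+C\|v\|_{-2}$, which is \eqref{eq:main}.
\end{proof}

\section{Convergence to Pollicott--Ruelle resonances}

The rest of the proof is functional analysis.

\subsection{Invertibility of $P_\epsi-\lambda$}
We first identify the resonances with eigenvalues on $\HH^r$. Let $D^r=\{u\in\HH^r:H_1u\in\HH^r\}$, with the graph norm.

\begin{lem}\label{lem:P0}
Let $|r|\leq r_0$. Then $C^\infty$ is dense in $D^r$, and $P_0-\lambda:D^r\to\HH^r$ is Fredholm of index $0$ for $\lambda\in\Omega$. Its inverse is meromorphic in $\Omega$, with poles of finite rank, and on $C^\infty$ it continues \eqref{eq:R0}. In particular, $P_0-\lambda$ is injective on $D^r$ if and only if $\lambda\notin\Res(P_0)$.
\end{lem}

\begin{proof}
The families $J_\tau$ and $[H_1,J_\tau]$ are bounded in $\Psi^0$, hence on $\HH^r$. They converge to $\Id$ and to $0$ on $C^\infty$, hence strongly on $\HH^r$. So $J_\tau u\to u$ in $D^r$ for every $u\in D^r$. This proves density and extends \eqref{eq:main}, for $\epsi=0$, to $D^r$. Since $D^r\subset\HH^{r-2}$ is compact, $P_0-\lambda$ has finite-dimensional kernel and closed range for each $\lambda\in\Omega$.

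Choose $N$ with $H^N\subset\HH^r\subset H^{-N}$. For $t\geq0$, pullback by $\varphi_{-t}$ has norm at most $Ce^{Ct}$ on $H^{\pm N}$. Let $\Im\lambda$ be large. For smooth $f$, the integral \eqref{eq:R0} converges in $H^N$. So the range of $P_0-\lambda$ contains $C^\infty$, and being closed it equals $\HH^r$. An element $u$ of the kernel satisfies $u=e^{i\lambda t}u\circ\varphi_{-t}$, which tends to $0$ in $H^{-N}$ as $t\to\infty$. Thus $P_0-\lambda$ is bijective for these $\lambda$.

The index of a semi-Fredholm operator is locally constant \cite[\S IV.5]{Ka}, so it vanishes throughout $\Omega$. By the analytic Fredholm theorem the inverse is meromorphic, with poles of finite rank located exactly where $P_0-\lambda$ is not injective. Since $C^\infty$ is dense in $\HH^r$, restricting the inverse to $C^\infty$ changes neither its poles nor the ranks of its residues.
\end{proof}

Let $\UU$ be the set of $(\epsi,\lambda)\in[0,1]\times\C$ such that $\lambda\notin\Sigma(P_\epsi)$ if $\epsi>0$, and $\lambda\notin\Res(P_0)$ if $\epsi=0$. Neither $\UU$ nor the restriction of $R_\epsi(\lambda)$ to $C^\infty$ depends on $\gamma$ or $r_0$.

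\begin{lem}\label{lem:res}
The set $\UU$ is open in $[0,1]\times\C$. For $(\epsi,\lambda)\in\UU$ with $\lambda\in\Omega$, and for $|r|\leq r_0$, the operator $R_\epsi(\lambda)$ extends from $C^\infty$ to a bounded operator on $\HH^r$, whose norm is locally bounded in $(\epsi,\lambda)$. If also $(\epsi',\lambda)\in\UU$ and $|r-2|\leq r_0$, then as operators $\HH^r\to\HH^{r-2}$,
\begin{equation}\label{eq:resid}
R_\epsi(\lambda)-R_{\epsi'}(\lambda)=i(\epsi-\epsi')R_\epsi(\lambda)\Delta_\Ss R_{\epsi'}(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Let $(\epsi_*,\lambda_*)\in\UU$ with $\lambda_*\in\Omega$. We claim that there is $C$ such that for all $(\epsi,\lambda)\in[0,1]\times\C$ near this point,
\begin{equation}\label{eq:inj}
\|u\|_{\HH^r}\leq C\|(P_\epsi-\lambda)u\|_{\HH^r},\qquad u\in C^\infty.
\end{equation}
Otherwise there are $(\epsi_k,\lambda_k)\to(\epsi_*,\lambda_*)$ and smooth $u_k$ of norm $1$ in $\HH^r$ with $(P_{\epsi_k}-\lambda_k)u_k\to0$ in $\HH^r$. A subsequence of $u_k$ converges to some $u$, weakly in $\HH^r$ and strongly in $\HH^{r-2}$. Then $u\neq0$ by \eqref{eq:main}, and $(P_{\epsi_*}-\lambda_*)u=0$ in $\DD'$. If $\epsi_*=0$, then $\lambda_*$ is a resonance by Lemma \ref{lem:P0}. If $\epsi_*>0$, then $u$ is smooth and $\lambda_*\in\Sigma(P_{\epsi_*})$. Both conclusions contradict $(\epsi_*,\lambda_*)\in\UU$, which proves the claim.

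For $\epsi>0$, eigenfunctions are smooth and the resolvent preserves $C^\infty$. So \eqref{eq:inj} shows that $(\epsi,\lambda)\in\UU$ and that $R_\epsi(\lambda)$ extends to $\HH^r$ with norm at most $C$. For $\epsi=0$ the same holds by Lemma \ref{lem:P0}, because \eqref{eq:inj} extends to $D^r$. As $\gamma$ is arbitrary, $\UU$ is open.

Finally, the identities $R_\epsi(\lambda)(P_\epsi-\lambda)=\Id=(P_{\epsi'}-\lambda)R_{\epsi'}(\lambda)$ hold on $C^\infty$. By density they hold as maps $\HH^r\to\HH^{r-2}$. They give $R_\epsi-R_{\epsi'}=R_\epsi(P_{\epsi'}-P_\epsi)R_{\epsi'}$, which is \eqref{eq:resid}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:5.2}
Theorem \ref{thm:1} is contained in the following statement, where $\Dd(\lambda_0,\rho)$ is the open disk of center $\lambda_0$ and radius $\rho$.

\begin{theorem}\label{thm:2}
A compact set that does not meet $\Res(P_0)$ does not meet $\Sigma(P_\epsi)$ for small $\epsi>0$.

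Let $\lambda_0$ be a resonance of multiplicity $m$. For every sufficiently small $\rho>0$ there is $\epsi_0>0$ such that, for $0<\epsi\leq\epsi_0$, the operator $P_\epsi$ has exactly $m$ eigenvalues in $\Dd(\lambda_0,\rho)$, counted with algebraic multiplicity, and none on its boundary. In addition:
\begin{enumerate}
\item[$(i)$] The spectral projections
\[
\Pi_\epsi=-\frac1{2\pi i}\oint_{\p\Dd(\lambda_0,\rho)}R_\epsi(\lambda)\,d\lambda\ :\ C^\infty\to\DD'
\]
depend smoothly on $\epsi\in[0,\epsi_0]$. More precisely, for each $k$ there is $N$ such that they form a $C^k$ family of trace-class operators $H^N\to H^{-N}$.
\item[$(ii)$] Suppose that $m=1$, and write the residue of $R_0(\lambda)$ at $\lambda_0$ as $u\otimes v:f\mapsto v(f)u$, with $u,v\in\DD'$. Then the eigenvalue $\lambda_1(\epsi)\in\Dd(\lambda_0,\rho)$ extends smoothly to $[0,\epsi_0]$, and
\begin{equation}\label{eq:first}
\lambda_1(\epsi)=\lambda_0+i\epsi\int_{S^*\Mm}\nabla_\Ss u\cdot\nabla_\Ss v\,d\mu+O(\epsi^2).
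\end{equation}
The integral is bilinear, and is defined by replacing $u$ with $J_\tau u$ and letting $\tau\to0$.
\end{enumerate}
\end{theorem}

\begin{rmk}
The wavefront sets of $u$ and $v$ lie in $E_u^*$ and $E_s^*$ respectively \cite[Proposition 3.3]{DZ16}, and $J_\tau u\to u$ among distributions with wavefront set in $E_u^*$. The integral in \eqref{eq:first} is therefore the usual pairing of distributions with disjoint wavefront sets, as in \cite{Dr}. The proof does not use this fact.
\end{rmk}

\begin{proof}
The first assertion holds because $\UU$ is open.

\textbf{Step 1: multiplicities.} Take $\gamma=|\lambda_0|+2$ and $r_0=2$. Let $C_0$ be the constant in \eqref{eq:main} for $r=0$ and $K=\{\lambda_0\}$. Let $\rho\leq1$ be so small that $C_0\rho\leq1/2$ and that $\lambda_0$ is the only resonance in the closure of $\Dd=\Dd(\lambda_0,\rho)$. By Lemma \ref{lem:res}, there is $\epsi_0>0$ with $[0,\epsi_0]\times\p\Dd\subset\UU$. On this compact set $R_\epsi(\lambda)$ is uniformly bounded on $\HH^0$ and on $\HH^{-2}$. Integrating \eqref{eq:resid} gives
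\begin{equation}\label{eq:proj}
\|\Pi_\epsi-\Pi_0\|_{\HH^0\to\HH^{-2}}\leq C\epsi.
\end{equation}

For $\epsi>0$, let $E_\epsi\subset C^\infty$ be the range of $\Pi_\epsi$. Its dimension is the number of eigenvalues of $P_\epsi$ in $\Dd$. Choose smooth $f_1,\dots,f_m$ such that the $\Pi_0f_j$ are linearly independent. By \eqref{eq:proj}, so are the $\Pi_\epsi f_j$ for small $\epsi$. Thus $\dim E_\epsi\geq m$.

For the reverse inequality, let $w\in E_\epsi$ and set
\[
w_j=(P_\epsi-\lambda_0)^jw=-\frac1{2\pi i}\oint_{\p\Dd}(\lambda-\lambda_0)^jR_\epsi(\lambda)w\,d\lambda,\qquad j\geq0.
\]
Then $\|w_j\|_{\HH^r}\leq C_1\rho^j\|w\|_{\HH^r}$ for $r=0$ and $r=-2$, with $C_1$ independent of $j$, $\epsi$ and $w$. Applying \eqref{eq:main} successively to $w_0,\dots,w_{\ell-1}$ gives
\[
\|w\|_{\HH^0}\leq C_0^\ell\|w_\ell\|_{\HH^0}+\sum_{j<\ell}C_0^{j+1}\|w_j\|_{\HH^{-2}}
\leq2^{-\ell}C_1\|w\|_{\HH^0}+2C_0C_1\|w\|_{\HH^{-2}}.
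\]
Letting $\ell\to\infty$, we find $\|w\|_{\HH^0}\leq2C_0C_1\|w\|_{\HH^{-2}}$ on $E_\epsi$. If moreover $\Pi_0w=0$, then $w=(\Pi_\epsi-\Pi_0)w$, and \eqref{eq:proj} gives $\|w\|_{\HH^{-2}}\leq C\epsi\|w\|_{\HH^0}$. For small $\epsi$ these two bounds force $w=0$. So $\Pi_0$ is injective on $E_\epsi$, and $\dim E_\epsi\leq m$. After decreasing $\epsi_0$, we have $\dim E_\epsi=m$ for $0<\epsi\leq\epsi_0$. This completes the proof of Theorem \ref{thm:1}.

\textbf{Step 2: proof of $(i)$.} Fix $k$ and now take $r_0=2k+4$. This changes the spaces, but not the compact set $[0,\epsi_0]\times\p\Dd\subset\UU$, on which Lemma \ref{lem:res} still gives uniform bounds. We drop $\lambda$ from the notation.

Consider a product of resolvents, at possibly different values of $\epsi$, and of $\ell\leq k$ factors $\Delta_\Ss$. It is bounded from $\HH^{r_0}$ to $\HH^{r_0-2\ell}$. By \eqref{eq:resid}, it is Lipschitz in each of these values as a map from $\HH^{r_0}$ to $\HH^{r_0-2\ell-2}\subset\HH^2$. For $F_\ell(\epsi)=(iR_\epsi\Delta_\Ss)^\ell R_\epsi$, replacing one resolvent at a time gives
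\[
\frac{F_\ell(\epsi)-F_\ell(\epsi')}{\epsi-\epsi'}=\sum_{j=0}^\ell(iR_\epsi\Delta_\Ss)^{j+1}(iR_{\epsi'}\Delta_\Ss)^{\ell-j}R_{\epsi'}.
\]
Hence, in the norm of operators $\HH^{r_0}\to\HH^2$, we have $F_\ell'=(\ell+1)F_{\ell+1}$ for $\ell<k$, and $F_k$ is continuous. All this is uniform in $\lambda\in\p\Dd$. Since $F_0=R_\epsi$, it follows that
\begin{equation}\label{eq:Ck}
\Pi_\epsi:\HH^{r_0}\to\HH^2\quad\text{is $C^k$ in }\epsi\in[0,\epsi_0].
\end{equation}
For large $N$, the inclusion $H^N\subset\HH^{r_0}$ is trace-class and $\HH^2\subset H^{-N}$. This proves $(i)$.

\textbf{Step 3: proof of $(ii)$.} We keep the spaces of Step 2, with $k\geq2$. By Lemma \ref{lem:P0}, $\Pi_0=-u\otimes v$ is the Riesz projection of $P_0$ on $\HH^0$ at a simple eigenvalue. Thus $v$ extends continuously to $\HH^0$, $v(u)=-1$, and $v((P_0-\lambda_0)w)=0$ for smooth $w$.

Choose $f\in C^\infty$ with $\Pi_0f=u$, and put $u_\epsi=\Pi_\epsi f$. By \eqref{eq:Ck}, the functions $v(u_\epsi)$ and $v(\Delta_\Ss u_\epsi)$ are $C^k$ on $[0,\epsi_0]$. For $\epsi>0$ the function $u_\epsi$ is smooth, so they do not depend on the choice of spaces. They are therefore $C^\infty$ on $[0,\epsi_0]$. Since $v(u_0)=-1$, we may decrease $\epsi_0$ so that $v(u_\epsi)$ does not vanish. Applying $v$ to the equation $(P_0-i\epsi\Delta_\Ss)u_\epsi=\lambda_1(\epsi)u_\epsi$ gives
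\[
\lambda_1(\epsi)=\lambda_0-i\epsi\,\frac{v(\Delta_\Ss u_\epsi)}{v(u_\epsi)}.
\]
Hence $\lambda_1$ is smooth on $[0,\epsi_0]$, with $\lambda_1'(0)=i\,v(\Delta_\Ss u)$. Finally, $J_\tau u\to u$ in $\HH^2$, so
\[
v(\Delta_\Ss u)=\lim_{\tau\to0}v(\Delta_\Ss J_\tau u)=\lim_{\tau\to0}\int_{S^*\Mm}\nabla_\Ss J_\tau u\cdot\nabla_\Ss v\,d\mu.
\]
This proves \eqref{eq:first}.
\end{proof}

\end{document}
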